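\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fC}{\mathfrak C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}

\title{Minimal wide types without Dvoretzky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah and Usvyatsov proved that every non-separable model of an uncountably
categorical Banach theory is prime over an orthonormal Morley sequence in a
definable minimal wide type. We give a short proof which uses neither
Dvoretzky's theorem nor concentration of measure. The Hilbert space is a limit
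of explicit sums over an indiscernible set, and its rotation invariance comes
from Hall's marriage theorem.
\end{abstract}

\maketitle

\section{Introduction}

In the 1970s C.~Ward Henson conjectured that a non-separable Banach space which
is determined by its first order theory and its density character must be
governed by a Hilbert space inside it. Shelah and Usvyatsov \cite{SU19} made
this precise and proved it. The purpose of this note is to give a simpler proof
of their theorem.

A \emph{Banach theory} is a continuous first order theory whose models are
Banach spaces, possibly with further structure. It is \emph{uncountably
categorical} if, for some uncountable $\lambda$, it has exactly one model of
density $\lambda$ up to isomorphism. Here is the result
\cite[Theorems 1.2 and 5.4]{SU19}.

\begin{thm}[Shelah--Usvyatsov]\label{main}
Let $T$ be an uncountably categorical Banach theory in a countable language.
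There are a separable model $M_0$ and a definable minimal wide type $p$ over
$M_0$ with the following properties.
\begin{enumerate}
\item Every Morley sequence in $p$ is isometric to the standard basis of a
Hilbert space. If infinite, it is the fundamental sequence of a spreading model
of $M_0$.
\item Every model of uncountable density $\lambda$ is, up to isomorphism, prime
over a Morley sequence in $p$ of length $\lambda$, and hence over its closed
span $\ell_2(\lambda)$.
\end{enumerate}
\end{thm}

A type is \emph{wide} if it holds on the whole unit sphere of some
infinite-dimensional subspace. It is \emph{minimal} if it has just one wide
completion over each larger set of parameters. The remaining terms are recalled
in Section~\ref{sec:prelim}.

The difficulty is to find a Hilbert space on whose sphere all formulas are
constant. We do this as follows. By stability, every wide type contains the
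sphere of a subspace spanned by vectors $a_\theta$ which can be permuted, and
multiplied by signs, without changing their joint type. Index finitely many of
them by a largest $\eps$-separated subset $\Theta$ of the unit sphere of $\R^k$,
and put
\[
   u_i=\sum_{\theta\in\Theta}\theta_i\,a_\theta \qquad (i<k).
\]
By Hall's theorem, each rotation of $\R^k$ agrees up to $\eps$ with a
permutation of $\Theta$. So rotating the tuple $(u_0,\dots,u_{k-1})$ hardly
changes its type. In the limit the type is invariant under rotations, and in
particular the norm is Euclidean. This is carried out in Section~\ref{sec:wide}.
Section~\ref{sec:min} treats minimal types, and Section~\ref{sec:henson}
completes the proof.

\subsection*{History and background}

Morley's categoricity theorem was extended to metric structures by Ben Yaacov
\cite{BY05} and by Shelah and Usvyatsov \cite{SU11}. Their results, which do not
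involve a linear structure, are the starting point of \cite{SU19}. We take the
same starting point (Fact~\ref{cat}). Beyond it and the basics of continuous
logic, we quote only Riesz's lemma and the theorems of Ramsey and Hall.

The proof in \cite{SU19} rests on the Dvoretzky--Milman theorem
\cite{Dvo61,Mil71}, applied to one formula at a time in a transfinite
construction of complete wide types. Minimal types are then found by forking,
or by a binary tree in the appendix. Their Morley sequences are shown to be
orthonormal by inductions on blocks \cite[Propositions 4.12 and 4.13]{SU19}.
The shortest treatment we know is that of Hanson \cite{Han20a,Han20b}, who
replaced those inductions by the notion of an \emph{indiscernible subspace}. He
builds such subspaces by iterated ultraproducts, from Dvoretzky's theorem
together with a concentration theorem of Milman for functions of several
variables.

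Our contribution is the proof of Theorem~\ref{rot}. It handles all formulas at
once, and takes the place of Dvoretzky's theorem, both concentration theorems,
and the iterations built on them. It does assume stability, which the earlier
existence theorems for wide types and indiscernible subspaces do not. For
Theorem~\ref{main} this costs nothing.

Several ingredients are borrowed. Our rotatable sequences are the orthonormal
bases of Hanson's indiscernible subspaces, and Proposition~\ref{morley} follows
his \cite[Theorem 3.1]{Han20a}. Proposition~\ref{exist} is the tree argument of
\cite[Appendix A]{SU19}, run in the full language. Lemma~\ref{set} and
Proposition~\ref{limit} are standard arguments of stability theory
\cite{She90,BU10}, included for completeness. Taking differences of an
indiscernible sequence goes back to Brunel and Sucheston \cite{BS74}.
Lemma~\ref{hall} is a variant of the matching argument in Maak's construction of
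Haar measure; see \cite[Chapter 1]{MS86}. Finally, Fresen \cite{Fre14} used
matrices whose rows are evenly spread over a sphere to embed Euclidean spaces
into permutation invariant normed spaces. Our vectors $u_i$ have the same form.
He obtains quantitative bounds through estimates of distribution functions; the
matching argument needs no such estimates and controls the type of the whole
tuple.

\section{Preliminaries}\label{sec:prelim}

\subsection{Context}

We use continuous logic as in \cite{BBHU08}. Throughout, $T$ is a complete
Banach theory in a countable language, with infinite-dimensional models.
Completeness is no restriction in Theorem~\ref{main}, since by categoricity and
the L\"owenheim--Skolem theorems all infinite-dimensional models are
elementarily equivalent. Scalars are real; a complex space counts as a real one
with extra structure.

We work in a monster model $\fC$. Parameter sets are small subsets of $\fC$, and
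models are small elementary submodels. A model $M\supseteq C$ is \emph{prime
over $C$} if it embeds elementarily over $C$ into every model containing $C$.

Each variable ranges over a ball centered at $0$, and each formula is bounded
and uniformly continuous. The variables $x,x',x_0,x_1,\dots$ range over the unit
ball, while $y,z$ denote finite tuples of variables. We write $a\equiv_B b$ for
$\tp(a/B)=\tp(b/B)$, and $\ph^q$ for the value of $\ph$ in a complete type $q$.
A \emph{global} type is a complete type over $\fC$. Limits of types are taken in
the logic topology. A sequence $(a_i)$ is \emph{orthonormal} if
$\|\sum t_ia_i\|^2=\sum t_i^2$ for all finite sums, that is, if it is isometric
to the standard basis of a Hilbert space.

\subsection{Morley sequences}\label{sub:morley}

Let $q$ be a global type invariant under the automorphisms fixing $A$ pointwise,
and let $B\supseteq A$. A \emph{Morley sequence in $q$ over $B$} is a sequence
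with $a_i\models q\rest Ba_{<i}$ for all $i$. Its subsequences are again Morley
sequences. By invariance and induction, the type over $B$ of a finite Morley
sequence depends only on its length.

The type $q$ is \emph{definable over $A$} if, for each formula $\ph(x,y)$, the
function $b\mapsto\ph(x,b)^q$ is a uniform limit of formulas over $A$. A
complete type $p$ over a model $M$ has at most one global extension definable
over $M$, because two such limits which agree on $M$ agree on $\fC$. If there is
one, $p$ is \emph{definable}, and a \emph{Morley sequence in $p$} means a Morley
sequence in that extension over $M$. (In \cite{SU19} it is called the
non-forking extension.)

As in \cite{SU19}, an infinite $M$-indiscernible sequence $(a_i)$ is the
fundamental sequence of a \emph{spreading model} of $M$ when each
$\tp(a_i/Ma_{<i})$ is a limit of types of elements of $M$.

\subsection{Stability}

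We use stability in the following form. The theory $T$ is \emph{stable} if
\begin{itemize}
\item[(S)] for every formula $\ph(y,z)$, every $\eps>0$ and every countable set
$C$, there is no uncountable family of tuples $b_i$ such that, whenever
$i\ne j$, some tuple $c$ from $C$ has $|\ph(b_i,c)-\ph(b_j,c)|\ge\eps$.
\end{itemize}
It is \emph{$\aleph_0$-stable} if the spaces of $n$-types over countable sets
are separable, the distance between two types being the infimum of the distances
between their realizations. This implies (S): by uniform continuity of $\ph$,
the types $\tp(b_i/C)$ would be uniformly separated.

\begin{lem}\label{set}
If $T$ is stable, then the type over $B$ of a $B$-indiscernible sequence
$(c_n)_{n<\omega}$ of unit vectors is unchanged by permuting its terms.
\end{lem}

\begin{proof}
Otherwise some formula over $B$, evaluated on an increasing tuple, changes its
value when two adjacent arguments are exchanged. By compactness, stretch the
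sequence to one indexed by $\R$. Fill the other arguments, in order, with terms
indexed outside $[0,1]$. We get a formula $\psi(x,x')$ with parameters, and
numbers $r\neq s$, such that for $t,u\in(0,1)$ the value $\psi(c_t,c_u)$ is $r$
if $t<u$ and $s$ if $t>u$. The vectors $c_t$, $0<t<1$, now violate (S), with $C$
consisting of the parameters of $\psi$ and the $c_u$ for rational $u$.
\end{proof}

In Sections \ref{sec:wide} and \ref{sec:min} we assume that $T$ is stable.

\section{Wide types and rotations}\label{sec:wide}

\begin{dfn}
A partial type $\pi(x)$ is \emph{wide} if there is an infinite-dimensional
subspace of $\fC$ all of whose unit vectors realize $\pi$. A global type is wide
if its restrictions to small sets are wide.
\end{dfn}

An orthogonal matrix $g\in O(k)$ acts on $k$-tuples of vectors by
$(g\bar u)_i=\sum_{j<k}g_{ij}u_j$. The following name is taken from probability
theory.

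\begin{dfn}
A sequence $(e_n)_{n<\omega}$ is \emph{rotatable over $B$} if $\|e_0\|=1$ and
$g\,e_{<k}\equiv_B e_{<k}$ for all $k$ and all $g\in O(k)$. We denote by
$\Gamma_B$ the set of conditions expressing this, namely $\|x_0\|=1$ and all
equations $\ph(g\,x_{<k})=\ph(x_{<k})$ with $\ph$ a formula over $B$.
\end{dfn}

\begin{obs}\label{obs}
If $(e_n)$ is rotatable over $B$, then it is orthonormal, and
$\tp(e_n/Be_{<n})$ is wide for every $n$.
\end{obs}

\begin{proof}
Let $\sum_{n\le i<k}t_i^2=1$. Some $g\in O(k)$ fixes the coordinates below $n$
and has $(0,\dots,0,t_n,\dots,t_{k-1})$ as its row with index $n$. Hence
$\sum_{n\le i<k}t_ie_i$ has the same type as $e_n$ over $Be_{<n}$. For $n=0$
this gives orthonormality. It then shows that every unit vector in the span of
$(e_i)_{i\ge n}$ realizes $\tp(e_n/Be_{<n})$.
\end{proof}

We aim to find a rotatable sequence in every wide type. Permutations and changes
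of sign are easy to arrange.

\begin{lem}\label{sym}
Let $\pi$ be a wide partial type over $B$. There is a sequence
$(a_n)_{n<\omega}$ of non-zero vectors such that every unit vector in its span
realizes $\pi$, and its type over $B$ is unchanged by permuting the terms or
changing their signs.
\end{lem}

\begin{proof}
Let the subspace $V$ witness that $\pi$ is wide. By Riesz's lemma it contains
unit vectors $v_n$, $n<\omega$, at mutual distances at least $1/2$. Ramsey's
theorem and compactness give a $B$-indiscernible sequence $(c_n)$ such that each
$\tp(c_{<k}/B)$ is a limit of types of increasing $k$-tuples from $(v_n)$. In
particular the $c_n$ are distinct.

If $c$ is a unit vector in the span of $(c_n)$, then $\tp(c/B)$ is a limit of
types of vectors $v\in V$, whose norms necessarily tend to $1$. By uniform
continuity it is also the limit of the types of $v/\|v\|$, so $c\models\pi$.

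Put $a_n=c_{2n}-c_{2n+1}$. Permutations and sign changes of $(a_n)$ are induced
by permutations of $(c_n)$, so Lemma~\ref{set} finishes the proof.
\end{proof}

For such a sequence, $\|\sum t_na_n\|$ is an even convex function of each $t_n$.
Therefore
\begin{equation}\label{mono}
  \Big\|\sum s_na_n\Big\|\le\Big\|\sum t_na_n\Big\|
  \qquad\text{whenever } |s_n|\le|t_n|\text{ for all }n.
\end{equation}

To pass from permutations to rotations we use Hall's marriage theorem
\cite{Hal35}: a finite family of finite sets has a system of distinct
representatives provided that, for every $m$, any $m$ of the sets together
contain at least $m$ points.

Write $|\cdot|$ for the Euclidean norm. A subset of the unit sphere of $\R^k$ is
\emph{$\eps$-separated} if its points are at mutual distances at least $\eps$.
Since the sphere is compact, such sets have bounded finite cardinality.

\begin{lem}\label{hall}
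Let $\Theta$ be an $\eps$-separated subset of the unit sphere of $\R^k$ of the
largest possible cardinality. For every $g\in O(k)$ there is a permutation
$\sigma$ of $\Theta$ with $|g\theta-\sigma\theta|<\eps$ for all
$\theta\in\Theta$.
\end{lem}

\begin{proof}
For $X\subseteq\Theta$, let $N(X)$ consist of the points of $\Theta$ at distance
less than $\eps$ from some point of $gX$. The sets $gX$ and
$\Theta\setminus N(X)$ are disjoint, and their union is $\eps$-separated. It
cannot have more points than $\Theta$, so $\#N(X)\ge\#X$. Apply Hall's theorem
to the sets $N(\{\theta\})$.
\end{proof}

\begin{thm}\label{rot}
A partial type $\pi(x)$ over $B$ is wide if and only if $\Gamma_B\cup\pi(x_0)$
is consistent.
\end{thm}

\begin{proof}
Consistency implies wideness by Observation~\ref{obs}. Conversely, let $\pi$ be
wide. Fix $k\ge1$ and $\eps>0$, and take $\Theta$ as in Lemma~\ref{hall}. Label
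the first $\#\Theta$ vectors from Lemma~\ref{sym} as $a_\theta$,
$\theta\in\Theta$, and define $\bar u=(u_i)_{i<k}$ by
\[
   u_i=\sum_{\theta\in\Theta}\theta_i\,a_\theta .
\]
Since $\sum_i|\theta_i|\ge1$ for each $\theta$, inequality \eqref{mono} gives
\[
  0<\Big\|\sum_\theta a_\theta\Big\|
   \le\Big\|\sum_{i<k}\sum_\theta|\theta_i|\,a_\theta\Big\|
   \le\sum_{i<k}\|u_i\| .
\]
Renumber the coordinates of $\R^k$ so that $u_0$ has the largest norm, and
multiply all the $a_\theta$ by one positive scalar so that $\|u_0\|=1$. Then
$u_0\models\pi$, all $u_i$ lie in the unit ball, and
$\|\sum_\theta a_\theta\|\le k$.

Given $g\in O(k)$, take $\sigma$ from Lemma~\ref{hall} and put
\[
   u_i'=\sum_\theta(\sigma\theta)_i\,a_\theta
       =\sum_\theta\theta_i\,a_{\sigma^{-1}\theta}.
\]
The second expression shows that $\bar u'\equiv_B\bar u$. The first, together
with \eqref{mono}, shows that
\[
  \|(g\bar u)_i-u_i'\|
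   =\Big\|\sum_\theta(g\theta-\sigma\theta)_i\,a_\theta\Big\|
   \le\eps\,\Big\|\sum_\theta a_\theta\Big\|\le k\eps .
\]

Now consider a finite part of $\Gamma_B\cup\pi(x_0)$. Choose $k$ so that it
involves only $x_{<k}$, and extend its matrices by identity blocks to elements
of $O(k)$. Keep $k$ fixed and let $\eps\to0$. By uniform continuity, the tuples
$\bar u$ satisfy this finite part with error tending to $0$. Compactness gives
consistency.
\end{proof}

\begin{cor}\label{ext}
\leavevmode
\begin{enumerate}
\item A wide partial type has a wide completion over every set $B$ containing
its parameters.
\item The union of an increasing sequence of wide partial types is wide.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), realize $\Gamma_B\cup\pi(x_0)$ by $(e_n)$ and take $\tp(e_0/B)$. For
(2), let $B$ contain all the parameters, and apply compactness to the criterion
of Theorem~\ref{rot}.
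\end{proof}

\section{Minimal wide types}\label{sec:min}

\begin{dfn}
A wide partial type $\pi$ over $A$ is \emph{minimal} if it has exactly one wide
completion over every $B\supseteq A$.
\end{dfn}

Restrictions of wide types are wide, so these completions fit together into a
global type $q$. It is the unique wide global extension of $\pi$; thus $\pi$ is
also minimal in the sense of \cite{SU19}. By uniqueness, $q$ is invariant over
$A$.

\begin{prp}\label{exist}
Every wide partial type can be made minimal wide by adding countably many
conditions.
\end{prp}

\begin{proof}
Fix a countable, uniformly dense family of formulas $\ph(x,y)$. A \emph{test} is
a triple $(\ph,r,s)$ with $\ph$ in this family and $r<s$ rational. It
\emph{splits} a partial type $\pi$ if, for some $b$, both
\[
   \pi\cup\{\ph(x,b)\le r\}\qquad\text{and}\qquad\pi\cup\{\ph(x,b)\ge s\}
\]
are wide. A test which does not split $\pi$ splits no extension of $\pi$.

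Given a test, every wide type has a wide extension, by finitely many conditions,
which the test does not split. Otherwise repeated splitting produces a full
binary tree of wide types, with one tuple of parameters $b_\eta$ at each node
$\eta$. Realize the union along each branch. If two branches part at $\eta$,
their realizations differ by at least $s-r$ on $\ph(x,b_\eta)$. This contradicts
(S).

Treat the tests one after another and take the union. By Corollary~\ref{ext},
the result is wide and has a wide completion over every set containing its
parameters. Two different wide completions over the same set would yield a test
which splits it, and there is none.
\end{proof}

For the rest of the section, $\pi$ is a minimal wide type over $A$, and $q$ is
its wide global extension.

\begin{prp}\label{morley}
Let $B\supseteq A$. Morley sequences in $q$ over $B$ of length $\omega$ are
rotatable over $B$. Morley sequences of any length are orthonormal.
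\end{prp}

\begin{proof}
Theorem~\ref{rot} gives a sequence $(e_n)$, rotatable over $B$, whose first term
realizes $\pi$. Then so does every term. By Observation~\ref{obs},
$\tp(e_n/Be_{<n})$ is wide, so by minimality it equals $q\rest Be_{<n}$. Thus
$(e_n)$ is a Morley sequence. Every increasing $k$-tuple from any other Morley
sequence has the same type over $B$ as $e_{<k}$, and both claims follow.
\end{proof}

\begin{prp}\label{limit}
Let $(e_n)_{n<\omega}$ be a Morley sequence in $q$ over $A$. For every formula
$\ph(x,y)$ and every $b$,
\[
  \ph(x,b)^q=\lim_{n\to\infty}\ph(e_n,b)
            =\lim_{n\to\infty}\frac1n\sum_{i<n}\ph(e_i,b),
\]
and the last limit is uniform in $b$.
\end{prp}

\begin{proof}
Fix $\eps>0$, and call $e_n$ \emph{exceptional for $b$} if
$|\ph(e_n,b)-\ph(x,b)^q|\ge\eps$. As $\ph$ is bounded, it suffices to bound the
number of exceptional terms independently of $b$. Suppose there is no bound, and
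put
\[
   \psi(x;y,x')=|\ph(x,y)-\ph(x',y)|.
\]

Given $N$, choose $b$ with $N$ exceptional terms, listed in order as
$f_0,\dots,f_{N-1}$. Let $f_N,\dots,f_{2N-1}$ be a Morley sequence in $q$ over
$Abf_{<N}$. Then $\psi(f_i;b,f_N)$ is at least $\eps$ for $i<N$, and is $0$ for
$N\le i<2N$. The tuple $f_{<2N}$ is a Morley sequence over $A$. Since
permutation matrices are orthogonal, Proposition~\ref{morley} shows that it has
the same type as any $2N$ distinct terms of $(e_n)$, taken in any order.

By compactness, for every $X\subseteq\omega$ there is therefore a tuple $d_X$
such that $\psi(e_n;d_X)\ge\eps$ for $n\in X$ and $\psi(e_n;d_X)=0$ for
$n\notin X$. The tuples $d_X$ contradict (S).
\end{proof}

\section{Henson's Conjecture}\label{sec:henson}

Categoricity enters only through the following general results.

\begin{fct}[\cite{BY05,SU11}]\label{cat}
Let $T$ be a complete continuous theory in a countable language, categorical in
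some uncountable density.
\begin{enumerate}
\item $T$ is $\aleph_0$-stable.
\item There is a prime model over every set.
\item $T$ is categorical in every uncountable density, and its non-separable
models are saturated.
\end{enumerate}
\end{fct}

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{cat}(1), $T$ is stable. Apply Proposition~\ref{exist} to the wide
type $\{\|x\|=1\}$. We obtain a minimal wide type $\pi$ over a countable set
$A$; let $q$ be its wide global extension. Take a Morley sequence
$(e_n)_{n<\omega}$ in $q$ over $A$. Let $M_0$ be any separable model containing
$A$ and all the $e_n$, and put $p=q\rest M_0$.

The type $p$ lies between $\pi$ and $q$, so it is minimal wide. By
Proposition~\ref{limit}, $q$ is definable over $M_0$. Hence $p$ is definable,
and its Morley sequences are those of $q$ over $M_0$.

Let $(a_i)$ be such a sequence. It is $M_0$-indiscernible, and it is orthonormal
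by Proposition~\ref{morley}. By Proposition~\ref{limit},
\[
  \tp(a_i/M_0a_{<i})=\lim_{n\to\infty}\tp(e_n/M_0a_{<i}),
\]
so if it is infinite, it is the fundamental sequence of a spreading model of
$M_0$. This holds in the classical sense of \cite{BS74} as well, since the
generating sequence $(e_n)$ is itself orthonormal. We have proved (1).

For (2), let $M$ have uncountable density $\lambda$. Take a Morley sequence $I$
in $p$ of length $\lambda$, and a model $N$ prime over $I$. The density of $N$
is at least $\lambda$, because $I$ is orthonormal. It is at most $\lambda$,
because $N$ embeds in a model of density $\lambda$ containing $I$. By
Fact~\ref{cat}(3), $M\cong N$. Elementary embeddings are linear isometries, so
those fixing $I$ fix its closed span. Thus $N$ is also prime over that copy of
$\ell_2(\lambda)$.
\end{proof}

We end with two variants of the statement.

\begin{rmk}
If $M\supseteq M_0$ has uncountable density $\lambda$, then $M$ itself is prime
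over $M_0\cup J$ for some Morley sequence $J\subseteq M$ in $p$ of length
$\lambda$. Indeed, take $N$ prime over $M_0\cup I$ in the last paragraph of the
proof. Both $N$ and $M$ are saturated of density $\lambda$, so by back-and-forth
they are isomorphic over the separable model $M_0$. Let $J$ be the image of $I$.
\end{rmk}

\begin{rmk}
Shelah and Usvyatsov also consider types restricted to a fragment $\Delta$: a
family of formulas which contains the quantifier-free formulas of normed spaces
and is closed under connectives and substitution of variables.
Theorem~\ref{main} holds for these too. In the proof of
Proposition~\ref{exist}, first run through the tests from a countable dense
subset of $\Delta$, and then through the others. The $\Delta$-part of $p$ then
has just one wide global $\Delta$-extension, the $\Delta$-part of $q$.
Proposition~\ref{limit} defines this extension by $\Delta$-formulas over $M_0$.
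By induction on length, its Morley sequences have the same $\Delta$-type over
$M_0$ as those of $p$, and they include those of $p$.
\end{rmk}

\end{document}
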